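\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tp}{^{\mathsf{t}}}

\begin{document}

\title{On the Weyl transverse frames:\\ optimal formulas without exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a single explicit formula for the transverse frames and the
canonical frame of a type I Weyl tensor. It holds for every initial
tetrad and for every determination of its radicals, and it needs no
auxiliary vector and no case distinction. It contains five complex
radicals, and we prove that this number is minimal even if arbitrary
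continuous operations are allowed. The minimum is two for the
transverse scalars and four for one transverse tetrad. We also solve
the problem for the other Petrov types. The canonical frame requires
exactly two radicals in types II and N and none in type III, whereas
in type D no formula of this kind exists.
\end{abstract}

\section{\large INTRODUCTION}

A null tetrad is {\it transverse} when the Weyl scalars $\Psi_1$ and
$\Psi_3$ vanish in it. The field then reduces to a Coulomb term
$\Psi_2$ and two transverse wave terms $\Psi_0$, $\Psi_4$
\cite{sze}. A type I Weyl tensor has three families of such tetrads,
one for each time-like principal plane, and all of them follow from
its canonical orthonormal frame. They are used in the equivalence
problem \cite{kra,pol} and in the extraction of waves from numerical
spacetimes \cite{bee,bee2,ner1,zhang,ner2}.

Several procedures lead from a given tetrad to a transverse one. Re
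{\it et al.} \cite{re} compose successive tetrad rotations. Ferrando
and S\'aez \cite{fs}, using the projection method of \cite{fsI,fms},
express all the transverse scalars and frames through the roots of
the characteristic cubic. Wylleman, Costa and Nat\'ario \cite{wcn}
obtain the eigenvectors and the principal observer from the electric
and magnetic parts of the Weyl tensor. The algebraically special
types are treated in \cite{pol,fms,sf}.

The projection method involves choices that depend on the data. In
Cardano's formula, the square root must be such that the cube root
appearing in a denominator is not zero. Each eigenvector is then
obtained by projecting an auxiliary vector, and this projection must
not be zero either. If the choices are left open, as in
\cite{fsI,fms,wcn}, they have to be tested at each point. If they are
fixed, exceptional data appear. Thus, theorem 2 of \cite{fs} is
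stated for every non-transverse initial frame, and it divides by the
square root of a multiple of
\begin{equation}\label{Ci}
C_i=2\Psi_2\Psi_4-2\Psi_3^2+\alpha_i\Psi_4 ,
\end{equation}
where $\alpha_i$ is a Weyl eigenvalue. But the non-transverse data
\begin{equation}\label{example}
(\Psi_0,\Psi_1,\Psi_2,\Psi_3,\Psi_4)=(2,1,1,1,1)
\end{equation}
have the distinct eigenvalues $0,1,-1$, and $C_i=0$ for the first of
them. We will see that no continuous rule for selecting the auxiliary
vector can avoid such failures.

Here we show that the exceptions can nevertheless be removed. We call
a formula {\it complete} when it is defined and correct for all the
data of a given Petrov type, whatever values are taken for its
radicals. We construct complete formulas for the transverse scalars,
for the transverse and canonical frames, and for the Debever
directions of a type I Weyl tensor, and we prove that each of them
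has the least possible number of radicals. We then settle the same
question for the remaining types. The minimal numbers for the frames
are:
\begin{center}
\begin{tabular}{c|c|c}
Petrov type & one transverse tetrad & canonical frame\\ \hline
I & 4 & 5\\
II, N & 1 & 2\\
III & no such tetrad exists & 0\\
D & no complete formula & no complete formula
\end{tabular}
\end{center}
Apart from these radicals, our formulas use only arithmetic
operations, complex conjugation and positive square roots of positive
numbers. In type I there is just one such root, which normalizes the
time-like vector. The lower bounds hold even if arbitrary continuous
functions are admitted.

The construction keeps the projectors of \cite{fsI,fs}. The new
ingredient is a {\it two-valued} auxiliary vector, which can be
admissible everywhere although a single-valued one cannot. The lower
bounds start from the monodromy method of Arnold and Khovanskii (see
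\cite{kho,ram}), to which we add an argument based on the finiteness
of the fundamental group of the rotation group. Two related questions
have been considered for polynomial equations. Zyuzin and Lin
\cite{zl} studied the solvability of equations with invertible
discriminant by unramified radicals, and Zhao, Wang and Hong
\cite{zwh} removed the constraints from the solution of the real
cubic by fixing a particular convention for the roots.

Section 2 fixes the notation and defines complete formulas. The type
I scalars and frames are obtained in sections 3 and 4, and the lower
bounds in section 5. Section 6 deals with the special types, and
section 7 compares the results with earlier ones.

\section{\large THE PETROV MATRIX. COMPLETE FORMULAS}

We work at a point of a spacetime with metric $g$ of signature
$(-+++)$. The initial null tetrad $\{l,k,m,\bar m\}$ defines an
orthonormal frame $\{t_\alpha\}$ by
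\begin{equation}\label{null}
l=\frac{t_0+t_3}{\sqrt2},\qquad k=\frac{t_0-t_3}{\sqrt2},\qquad
m=\frac{t_1+\ci t_2}{\sqrt2}.
\end{equation}
All frames will have the orientation and time orientation of
$\{t_\alpha\}$, and $(i,j,k)$ will denote a cyclic permutation of
$(1,2,3)$. The data are the components
$\Psi=(\Psi_0,\dots,\Psi_4)\in\CC^5$ of the Weyl tensor $C$:
\begin{gather*}
\Psi_0=C(l,m,l,m),\qquad \Psi_1=C(l,k,l,m),\qquad
\Psi_2=C(l,m,\bar m,k),\\
\Psi_3=C(l,k,\bar m,k),\qquad \Psi_4=C(k,\bar m,k,\bar m).
\end{gather*}
The bivectors $F_i=t_0\wedge t_i-\ci\, t_j\wedge t_k$ identify the
self-dual space with $\CC^3$. They satisfy $F_1+\ci F_2=2\,l\wedge m$,
$F_1-\ci F_2=2\,k\wedge\bar m$ and $F_3=k\wedge l+m\wedge\bar m$. The
Petrov matrix $Q_{ab}=-\frac12C(F_a,F_b)$ is therefore
\begin{equation}\label{Q}
Q=\begin{pmatrix}
\Psi_2-\frac12(\Psi_0+\Psi_4)&\frac{\ci}{2}(\Psi_0-\Psi_4)&\Psi_1-\Psi_3\\[1mm]
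\frac{\ci}{2}(\Psi_0-\Psi_4)&\Psi_2+\frac12(\Psi_0+\Psi_4)&-\ci(\Psi_1+\Psi_3)\\[1mm]
\Psi_1-\Psi_3&-\ci(\Psi_1+\Psi_3)&-2\Psi_2
\end{pmatrix}.
\end{equation}
Its characteristic polynomial is $x^3-Ix-2J$, with $I=\frac12\tr Q^2$
and $J=\frac12\det Q$. The set ${\cal B}_{\rm I}$ of type I data is
defined by $\Delta\equiv J^2-I^3/27\neq0$.

In $\CC^3$ we use the complex bilinear products $x\cdot y=x\tp y$ and
$x\times y$, and the words unit, null and orthogonal refer to the
first one. We also write $|x|^2=x\cdot\bar x$. The restricted Lorentz
group acts on the self-dual bivectors as $SO(3,\CC)$, to which it is
isomorphic \cite{kra}. Hence every orthonormal basis $\{w_i\}$ of
$\CC^3$ that is oriented, $w_3=w_1\times w_2$, corresponds to exactly
one orthonormal frame $\{e_\alpha\}$, by
\begin{equation}\label{W}
W_i\equiv\sum_a (w_i)_aF_a=e_0\wedge e_i-\ci\,e_j\wedge e_k .
\end{equation}
The Petrov matrix in this frame has entries $w_a\cdot Qw_b$. By
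(\ref{Q}), the associated null tetrad is transverse if, and only if,
$w_3$ is an eigenvector of $Q$. In type I the frame is {\it
canonical} when the three $w_i$ are eigenvectors.

To recover the frame, let bivectors act by
$(x\wedge y)(z)=g(y,z)x-g(x,z)y$. Then $W_i$ sends $e_0,e_i,e_j,e_k$
to $e_i,e_0,\ci e_k,-\ci e_j$, and so $1+\sum W_i\bar W_i$ is four
times the projector on $e_0$. Applying it to $t_0$, and using
$F_a(t_b)=\delta_{ab}t_0+\ci\epsilon_{abc}t_c$, we get the following
form of a result of \cite{fsI} (see also \cite{fs,wcn}):

\begin{proposition}\label{frame}
The frame that corresponds to an oriented orthonormal basis $\{w_i\}$
is
\begin{equation}\label{e0}
e_0=\frac{(1+\tr H)\,t_0+\ci\,\epsilon_{abc}H_{ab}\,t_c}
{2\sqrt{1+\tr H}},\qquad e_i=W_i(e_0),\qquad
H\equiv\sum_i w_i\bar w_i\tp ,
\end{equation}
where $a,b,c$ are summed, $\tr H>0$, and the root is the positive
one.
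\end{proposition}

This last step never fails, so our task is to find the basis
$\{w_i\}$. It is equivalent to give two null vectors $N,N'$ with
$N\cdot N'=2$, the basis being
\begin{equation}\label{NN}
w_1=\frac{N+N'}{2},\qquad w_2=\frac{N-N'}{2\ci},\qquad
w_3=w_1\times w_2 .
\end{equation}
In the resulting tetrad, $\Psi_0=-\frac12N\cdot QN$ and
$\Psi_4=-\frac12N'\cdot QN'$.

We now say precisely what a formula without exceptions is.

\begin{definition}\label{complete}
A {\rm complete formula with $r$ radicals} on a set of data
${\cal B}$ consists of spaces
\begin{equation}\label{tower}
{\cal B}_0={\cal B},\qquad
{\cal B}_n=\{(x,z)\in{\cal B}_{n-1}\times\CC:\ z^{d_n}=f_n(x)\},
\quad n=1,\dots,r,
\end{equation}
where the $d_n\geq2$ are integers and the
$f_n:{\cal B}_{n-1}\to\CC$ are continuous, together with a continuous
map on ${\cal B}_r$ whose value at every point solves the problem for
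the underlying datum.
\end{definition}

Thus each radicand may depend on the data and on the previous
radicals, and any value of each radical may be taken. That value is
then used wherever the radical occurs. Single-valued continuous
operations, such as the positive root in (\ref{e0}), are not counted.
Tests and divisions by quantities that may vanish are excluded.

\section{\large TRANSVERSE SCALARS WITH TWO RADICALS}

Take type I data and any value of $\rho=\sqrt[6]{4\Delta}$, and put
\begin{equation}\label{pq}
p=\frac{I}{3\rho^2},\qquad q=\frac{J}{\rho^3}-\frac12 .
\end{equation}
Then $p^3=q(q+1)$. Since $q$ and $q+1$ are not both zero, numbers
$u,v$ exist such that
\begin{equation}\label{uv}
u^3=q+1,\qquad v^3=q,\qquad uv=p .
\end{equation}
With $\omega=e^{2\pi\ci/3}$, the three numbers
\begin{equation}\label{alpha}
\alpha_n=\rho\,(\omega^{n}u+\omega^{-n}v),\qquad n=1,2,3,
\end{equation}
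are the roots of $x^3-3\rho^2uv\,x-\rho^3(u^3+v^3)=x^3-Ix-2J$.
Cardano's method extracts $u$ as a cube root and divides by it to
obtain $v$, and this fails when $u=0$. We will extract instead a
combination that never vanishes:
\begin{equation}\label{ab}
\gamma=au-bv^2,\qquad a\equiv1+|p|^2,\qquad b\equiv\bar q .
\end{equation}
From (\ref{uv}) we obtain, for any $a$ and $b$,
\begin{align}
\gamma v&=K_1\equiv ap-bq,\nonumber\\
\gamma^2u&=K_2\equiv a^2(q+1)-2abp^2+b^2pq,\label{K}\\
\gamma^3&=K_3\equiv a^3(q+1)-3a^2bp^2+3ab^2pq-b^3q^2 .\nonumber
\end{align}

Suppose that $\gamma=0$. If $v$ were zero, $u$ would be zero too,
against $u^3-v^3=1$. Hence $q\neq0$, and $K_1=0$ reads
$(1+|p|^2)p=|q|^2$, so that $p$ is real and positive. The equation
$q^2+q=p^3$ then has positive discriminant, and $q$ is real. Now
$q^2=p+p^3=p+q+q^2$ gives $q=-p$, and $p^3=q(q+1)$ becomes
$p^2-p+1=0$, which has no real root. Therefore $\gamma\neq0$.

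The change $(u,v)\to(\omega u,\omega^{-1}v)$ preserves (\ref{uv}) and
multiplies $\gamma$ by $\omega$. So each cube root of $K_3$ is the
value of $\gamma$ for a solution of (\ref{uv}), and this solution can
be read from (\ref{K}). We have proved:

\begin{theorem}\label{scalars}
For any type I data and any value of $\rho=\sqrt[6]{4\Delta}$, the
quantity $K_3$ defined by (\ref{pq}), (\ref{ab}) and (\ref{K}) is not
zero. For any value of $\sigma=\sqrt[3]{K_3}$, the three Weyl
eigenvalues are
\begin{equation}\label{eigen}
\alpha_n=\rho\left(\omega^{n}\frac{K_2}{\sigma^2}
+\omega^{-n}\frac{K_1}{\sigma}\right),\qquad n=1,2,3 .
\end{equation}
\end{theorem}

By (\ref{Q}), the non-vanishing Weyl scalars in the null tetrad
associated with an eigenbasis $(w_j,w_k,w_i)$ can only be
\begin{equation}\label{ts}
\Psi_2^{(i)}=-\tfrac12\alpha_i,\qquad
\Psi_0^{(i)}=\Psi_4^{(i)}=\tfrac12(\alpha_k-\alpha_j).
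\end{equation}
These are the {\it principal transverse scalars}. Theorem
\ref{scalars} gives a complete formula with two radicals for them,
and for the radiation scalars $\Psi_0^{(i)}\Psi_4^{(i)}$ of
\cite{bee}.

\section{\large TRANSVERSE FRAMES FROM EVERY INITIAL FRAME}

Once the eigenvalues are known, so are the projectors on the
eigendirections \cite{fsI}:
\begin{equation}\label{P}
P_i=\frac{Q^2+\alpha_iQ+\alpha_i^2-I}{D_i},\qquad
D_i\equiv3\alpha_i^2-I=(\alpha_i-\alpha_j)(\alpha_i-\alpha_k)\neq0 .
\end{equation}
Here and below a scalar added to a matrix stands for a multiple of
the identity. Consider the constant null vector $U=(1,-\ci,0)$. From
(\ref{Q}) we have $U\cdot QU=-2\Psi_4$ and
$U\cdot Q^2U=4\Psi_3^2-4\Psi_2\Psi_4$, so that
\begin{equation}\label{s}
s_i\equiv U\cdot P_iU=-2C_i/D_i ,
\end{equation}
with $C_i$ as in (\ref{Ci}). Any one of the $s_i$ may vanish, and
this is why $U$ cannot serve as auxiliary vector. We introduce a
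third radical $\tau$ and a vector $Z$,
\begin{equation}\label{tau}
\tau=\sqrt{(\bar s_1-\bar s_2)\tr(P_3\bar P_3)},\qquad
Z=U\times(P_3\bar P_3\bar U),
\end{equation}
and we project two combinations of $Z$ and $U$:
\begin{equation}\label{X}
X_1=P_1(Z+\tau U),\qquad X_2=P_2(Z+\ci\tau U).
\end{equation}
The radical $\tau$ may be zero, but we never divide by it.

Let us show that $X_1$ and $X_2$ never vanish. Take any oriented
orthonormal eigenbasis $\{w_i\}$, so that $P_i=w_iw_i\tp$, and write
$U=\sum c_iw_i$ and $h=|w_3|^2>0$. Then $s_i=c_i^2$. As $U$ is null
and not zero,
\begin{equation}\label{sum}
s_1+s_2+s_3=0,\qquad s^2\equiv|s_1|^2+|s_2|^2>0 .
\end{equation}
Moreover $P_3\bar P_3=h\,w_3\bar w_3\tp$, which gives
\[
\tau^2=h^2(\bar s_1-\bar s_2),\qquad
Z=h\bar c_3\,(c_2w_1-c_1w_2).
\]
Therefore $X_1=\gamma_1w_1$ and $X_2=\gamma_2w_2$, where
\begin{equation}\label{gammas}
\gamma_1(\tau)=h\,c_2\bar c_3+\tau c_1,\qquad
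\gamma_2(\tau)=-h\,c_1\bar c_3+\ci\tau c_2 .
\end{equation}
Multiplying the values for the two signs of $\tau$, and eliminating
$s_3$ by (\ref{sum}), we find
\begin{equation}\label{norms}
\begin{aligned}
\gamma_1(\tau)\gamma_1(-\tau)&=h^2s_2\bar s_3-\tau^2s_1
=h^2(-s^2+s_1\bar s_2-\bar s_1s_2),\\
\gamma_2(\tau)\gamma_2(-\tau)&=h^2s_1\bar s_3+\tau^2s_2
=h^2(-s^2-s_1\bar s_2+\bar s_1s_2).
\end{aligned}
\end{equation}
Both products have real part $-h^2s^2<0$. Hence
$X_i\cdot X_i=\gamma_i^2\neq0$ for $i=1,2$ and for either sign of
$\tau$, and we arrive at our main formula:

\begin{theorem}\label{main}
Let $\Psi$ be the components of a type I Weyl tensor in any null
tetrad. Define $\alpha_i$, $P_i$, $\tau$, $X_1$ and $X_2$ by
(\ref{eigen}) and (\ref{P})--(\ref{X}), and put
\begin{equation}\label{w}
w_1=\frac{X_1}{\sqrt{X_1\cdot X_1}},\qquad
w_2=\frac{X_2}{\sqrt{X_2\cdot X_2}},\qquad w_3=w_1\times w_2 .
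\end{equation}
For every choice of the five radicals $\rho$, $\sigma$, $\tau$,
$\sqrt{X_1\cdot X_1}$ and $\sqrt{X_2\cdot X_2}$, no denominator
vanishes and (\ref{e0}) is a Weyl canonical frame. The three tetrads
\begin{equation}\label{li}
l_{(i)}=\frac{e_0+e_i}{\sqrt2},\qquad
k_{(i)}=\frac{e_0-e_i}{\sqrt2},\qquad
m_{(i)}=\frac{e_j+\ci e_k}{\sqrt2}
\end{equation}
are transverse, and their Weyl scalars are (\ref{ts}).
\end{theorem}

The only unit eigenvectors are $\pm w_i$. Thus every other transverse
tetrad results from (\ref{li}) by a boost, a spin, and possibly the
exchange $l\leftrightarrow k$, $m\leftrightarrow\bar m$.

As an illustration, take the data (\ref{example}) with the
eigenvalues in the order $0,1,-1$. One finds
$(s_1,s_2,s_3)=(0,-1,1)$, $\tau=\pm\frac32$,
$X_1=\frac{3\ci}{2}(-1,\ci,1)$ and
$X_2=\frac{\ci\tau}{2}(1,-3\ci,-2)$. The eigenvector that the
projection of $U$ misses is $w_1=\pm(-1,\ci,1)$.

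The two terms of $\gamma_i$ cannot even come close to cancelling.
Since $|s_3|^2+|s_1-s_2|^2=2s^2$, the Cauchy--Schwarz inequality
bounds the sum of their moduli by $2^{3/4}hs$. Then (\ref{norms})
gives, for all type I data,
\begin{equation}\label{bound}
2^{-3/4}\,hs\leq|\gamma_i|\leq2^{3/4}\,hs .
\end{equation}

If only one transverse tetrad is wanted, the last radical can be
saved. Indeed, $w_1\times X_2=\gamma_2w_3$ in an oriented eigenbasis
beginning with $w_1$, so the vectors
\begin{equation}\label{one}
N=X_2+\ci\,w_1\times X_2,\qquad
N'=\frac{X_2-\ci\,w_1\times X_2}{X_2\cdot X_2}
\end{equation}
are $\gamma_2^{\pm1}(w_2\pm\ci w_3)$. They are null, their product is
$2$, and they are orthogonal to the eigenvector $w_1$. Consequently:

\begin{corollary}\label{four}
The basis (\ref{NN}) built on the vectors (\ref{one}) gives a
transverse tetrad by a complete formula with four radicals.
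\end{corollary}

The Debever directions correspond to the null vectors $N$ with
$N\cdot QN=0$. To obtain them we modify the last two radicands:
\[
\hat w_i=\frac{X_i}{\sqrt{D_i\,X_i\cdot X_i}}\quad(i=1,2),\qquad
\hat w_3=\ci(\alpha_1-\alpha_2)\,\hat w_1\times\hat w_2 .
\]
Since $D_1D_2=-(\alpha_1-\alpha_2)^2D_3$, we have
$\hat w_i\cdot\hat w_i=1/D_i$ for the three indices. The identities
$\sum1/D_i=\sum\alpha_i/D_i=0$ show that the four non-proportional
vectors
\begin{equation}\label{debever}
\hat w_1\pm\hat w_2\pm\hat w_3
\end{equation}
satisfy $N\cdot N=N\cdot QN=0$ (for the Debever directions in terms
of the canonical frame, see \cite{fsI}). Two non-proportional null
vectors of $\CC^3$ are never orthogonal. So we can take any two of
(\ref{debever}), rescale one to make their product $2$, and insert
them in (\ref{NN}):

\begin{corollary}\label{long}
The four Debever directions, and a longitudinal tetrad
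($\Psi_0=\Psi_4=0$) for each pair of them, are given by a complete
formula with five radicals.
\end{corollary}

Complex conjugation is needed to pass from self-dual bivectors to
real vectors. Before that step it can be avoided, at the price of two
more radicals. In (\ref{ab}) take $a=3-q$ and any
$b=\sqrt[3]{8q-q^2-18}$. The product of the values of $\gamma$ for
the three choices of $b$ is $a^3(q+1)-b^3q^2=27$. Hence
$\gamma\neq0$, and (\ref{eigen}) remains valid. Next, with the
constant vectors $E=(0,0,1)$ and $V=(1,\ci,0)$, put for $i=1,2$
\[
\kappa_i=E\cdot P_iE,\qquad
\tau_i=\sqrt{(\kappa_i-4)\,V\cdot P_iV},\qquad
Y_i=(3-\kappa_i)E+\tau_iU .
\]
As $(w_i\cdot U)(w_i\cdot V)=1-\kappa_i$, the product of the values
of $w_i\cdot Y_i$ for the two signs of $\tau_i$ is
$\kappa_i(3-\kappa_i)^2-(\kappa_i-4)(1-\kappa_i)^2=4$. We may thus
use $X_i=P_iY_i$ in (\ref{w}), and we obtain:

\begin{proposition}\label{holo}
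The eigenvalues and an oriented orthonormal eigenbasis of a type I
Petrov matrix are given by a complete formula that uses only
arithmetic operations and seven radicals.
\end{proposition}

\section{\large THE MINIMAL NUMBER OF RADICALS}

Suppose that the solutions of a problem form a finite covering
${\cal E}\to{\cal B}$ of the set of data, and fix $x_0\in{\cal B}$.
Continuation along loops makes $\pi_1({\cal B},x_0)$ act on the
solutions at $x_0$. The resulting permutation group is the monodromy
group $\Gamma$. Consider a complete formula (\ref{tower}) for this
problem. Choose $x_r\in{\cal B}_r$ over $x_0$, call $x_n$ its image
in ${\cal B}_n$, and let ${\cal Y}_n$ be the path component of $x_n$.

Every path in ${\cal B}_{n-1}$ lifts to ${\cal B}_n$ from any
prescribed initial point. It suffices to take a continuous root of
$f_n$ on each maximal interval where $f_n\neq0$, and zero elsewhere.
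Continuity at the zeros follows from $|z|=|f_n|^{1/d_n}$. There are
now two possibilities for the homomorphism
$\pi_1({\cal Y}_n,x_n)\to\pi_1({\cal Y}_{n-1},x_{n-1})$.

(a) {\it $f_n$ has no zero in ${\cal Y}_{n-1}$.} Over this set
${\cal B}_n$ is a covering, so the homomorphism is injective. Its
image consists of the loops along which the winding number of $f_n$
is a multiple of $d_n$. This is a normal subgroup with cyclic
quotient. It contains all the elements of finite order, because the
winding number is a homomorphism into $\mathbb Z$.

(b) {\it $f_n$ vanishes at some $y\in{\cal Y}_{n-1}$.} Then $(y,0)$
is the only point over $y$. A path $\eta$ from $x_{n-1}$ to $y$ lifts
to a path from $x_n$ to $(y,0)$, and any loop $\lambda$ at $y$ lifts
to a loop at $(y,0)$. Every homotopy class at $x_{n-1}$ has the form
$\eta\lambda\eta^{-1}$, so the homomorphism is surjective.

Let $\Gamma_n$ be the image of $\pi_1({\cal Y}_n,x_n)$ in $\Gamma$.
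In case (a), $\Gamma_n$ is normal in $\Gamma_{n-1}$ with cyclic
quotient. In case (b), $\Gamma_n=\Gamma_{n-1}$. The output of the
formula is continuous on ${\cal B}_r$, so $\Gamma_r$ fixes the
solution delivered at $x_r$. Finally, if all the steps are of kind
(a), then $\pi_1({\cal Y}_r,x_r)$ is a subgroup of
$\pi_1({\cal B},x_0)$ containing all its elements of finite order,
and these must fix that solution too. We have shown:

\begin{lemma}\label{chain}
If a complete formula with $r$ radicals exists, there is a strictly
decreasing chain $\Gamma=G_0\supset G_1\supset\dots\supset G_\nu$,
with $\nu\leq r$, in which each group is normal in the preceding one
with cyclic quotient, and $G_\nu$ fixes a solution. If no solution is
fixed by all the elements of finite order of $\pi_1({\cal B},x_0)$,
then $\nu\leq r-1$.
\end{lemma}

Elements of finite order arise from rotating the initial tetrad. Let
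$R_i(\theta)$ be the real rotation about the $i$-th axis, and suppose
that $Q_0$ commutes with $R_i(\pi)$. The {\it half-turn loop}
\begin{equation}\label{loop}
\theta\longmapsto R_i(\theta)\,Q_0\,R_i(\theta)\tp,\qquad
0\leq\theta\leq\pi,
\end{equation}
has order dividing four, since the rotation through $4\pi$ is a
contractible loop in $SO(3)$. For a diagonal $Q_0$ of type I there
are three such loops. The $i$-th one fixes the eigenvalues and $w_i$,
and it reverses $w_j$ and $w_k$. Hence no unit eigenvector is fixed
by the three loops. None of them fixes an eigenbasis or, by
(\ref{debever}), a Debever direction.

It remains to find the chains. The type I matrices equipped with an
oriented orthonormal eigenbasis form the connected space
\[
SO(3,\CC)\times\{(\alpha_1,\alpha_2,\alpha_3)\ \hbox{distinct},\
\textstyle\sum\alpha_i=0\}.
\]
It covers ${\cal B}_{\rm I}$, and the $24$ signed permutations of
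determinant one act simply transitively on each fibre. The monodromy
group is thus the rotation group of the octahedron, isomorphic to
$S_4$. It permutes the eigenvalues as the three axes, and the unit
eigenvectors $\pm w_i$ as the six vertices. In $S_4$, any chain of
the kind described in lemma \ref{chain} is an initial part of
\begin{equation}\label{S4}
S_4\supset A_4\supset V_4\supset\mathbb Z_2\supset1,
\end{equation}
where $V_4$ is generated by the half-turns about the axes. The group
$A_4$ fixes no axis, $V_4$ fixes no vertex, and $\mathbb Z_2$ fixes
no eigenbasis. So $\nu\geq2$ for an eigenvalue (where the group acts
through $S_4/V_4=S_3$), $\nu\geq3$ for a unit eigenvector, and
$\nu\geq4$ for an eigenbasis. In the last two cases the half-turn
loops give $r\geq\nu+1$.

The Debever directions are the roots of a binary quartic whose
coefficients are the $\Psi_n$, up to constant factors \cite{kra}.
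Four distinct points of the sphere can be permuted arbitrarily by a
continuous motion, so the monodromy group is $S_4$ in its natural
action. Only the last group in (\ref{S4}) has a fixed point in this
action. Thus $\nu\geq4$, and again $r\geq\nu+1$.

A transverse Coulomb scalar determines an eigenvalue, and a
transverse tetrad determines a unit eigenvector. Two transverse
tetrads of different principal planes determine an oriented
eigenbasis. All these dependences are continuous. Together with the
results of sections 3 and 4, this proves:

\begin{theorem}\label{optimal}
On the set of type I data, the minimal number of radicals of a
complete formula is:
\begin{itemize}
\item[(i)] two, for the Coulomb scalar of one transverse tetrad, and
for all the principal transverse scalars;
\item[(ii)] four, for one unit eigenvector, and for one transverse
tetrad;
\item[(iii)] five, for transverse tetrads of two or of three
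different principal planes, and for the canonical frame;
\item[(iv)] five, for one Debever direction, and for all four.
\end{itemize}
\end{theorem}

Suppose that a vector $Y$, depending continuously on $\Psi$ and on
the ordered eigenvalues, satisfied $P_1Y\neq0$ everywhere. Then
$P_1Y/\sqrt{Y\cdot P_1Y}$ would give a unit eigenvector with three
radicals in all, against (ii). Hence:

\begin{corollary}\label{noseed}
Every auxiliary vector that depends continuously on the Weyl scalars
and on the ordered eigenvalues is annihilated by $P_1$ for some type
I data.
\end{corollary}

\section{\large THE ALGEBRAICALLY SPECIAL TYPES}

In the special types the eigenvalues are rational functions of the
data. The difficulty is to recover a vector $z\neq0$, up to sign,
from the matrix $S=zz\tp$. We need only the cases $z\cdot z=0$ and
$z\cdot z=1$. In both of them $x=\re z$ is not zero, since otherwise
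$z\cdot z$ would be negative. As $S\bar S=|z|^2z\bar z\tp$, we know
the matrices
\begin{equation}\label{M}
M\equiv\frac12\left(S+\frac{S\bar S}{\sqrt{\tr(S\bar S)}}\right)=zx\tp,
\qquad \re M=xx\tp ,
\end{equation}
the root being positive. With $U=(1,-\ci,0)$ and $E=(0,0,1)$, put
\begin{equation}\label{Y}
\tau=\sqrt{-\bar U\cdot(\re M)\bar U},\qquad Y=E+\tau U .
\end{equation}
Then $\tau=\pm\ci(x_1+\ci x_2)$, and
$x\cdot Y=x_3\pm\ci(x_1^2+x_2^2)\neq0$. We obtain:

\begin{lemma}\label{rank}
Let $S=zz\tp$, with $z\neq0$ null or unit. For either value of $\tau$
in (\ref{Y}), the vector $MY$ is a non-zero multiple of $z$, and
$\pm z=MY/\sqrt{Y\cdot(\re M)Y}$.
\end{lemma}

We apply this to the Petrov normal forms \cite{kra}. If a null vector
$N\neq0$ is known, together with a projector $P$ that is either zero
or $ww\tp$ with $w$ unit and orthogonal to $N$, then
\begin{equation}\label{partner}
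N'=\frac{2T}{|N|^2}-\frac{T\cdot T}{|N|^4}\,N,\qquad
T\equiv(1-P)\bar N,
\end{equation}
is null and satisfies $PN'=0$ and $N\cdot N'=2$, because
$N\cdot T=|N|^2$. So (\ref{NN}) completes the frame without further
radicals.

\medskip\noindent{\it Types II and N.} In the canonical tetrad
$\Psi_0=\Psi_1=\Psi_3=0$, $\Psi_2=\psi$ and $\Psi_4=-2$, that is,
\[
Q=\psi(1-3P)+NN\tp,\qquad N=w_1+\ci w_2 .
\]
In type II, $\psi=-3J/I$ and $P=w_3w_3\tp=(Q-\psi)^2/(9\psi^2)$. In
type N, $\psi=0$ and we put $P=0$. Thus $S=NN\tp$ is known. With two
radicals, lemma \ref{rank} gives $\pm N$, and (\ref{partner}) gives a
canonical frame. With one radical we have a non-zero multiple of $N$,
and (\ref{partner}) gives a transverse tetrad.

These numbers are minimal. The vectors $\pm N$ form a double covering
of the data. At a canonical $Q_0$, the half-turn loop about the third
axis exchanges them, so lemma \ref{chain} shows that $N$ requires two
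radicals. Next, in any transverse tetrad $w_3$ is a non-null
eigenvector, and hence it is orthogonal to $N$. Exactly one of
$w_1\pm\ci w_2$ is then proportional to $N$, namely the one
annihilated by $S$. Call it $\tilde N$. The two alternatives are
closed and mutually exclusive conditions, so $\tilde N$ is a
continuous function of the tetrad and the data. We have
$S=f\tilde N\tilde N\tp$ with $f$ continuous, and
$\pm N=\sqrt f\,\tilde N$. A transverse tetrad obtained without
radicals would thus give $N$ with only one.

\medskip\noindent{\it Type III.} In the canonical tetrad the only
non-zero scalar is $\Psi_3=-1$, that is, $Q=Nw_3\tp+w_3N\tp$. All the
eigenvectors are null, so no transverse tetrad exists. From
$Q^2=NN\tp$ we get
\[
A\equiv\frac{Q\bar Q^2Q^2}{\tr(\bar Q^2Q^2)}
=\left(w_3+\frac{w_3\cdot\bar N}{|N|^2}\,N\right)N\tp .
\]
Since $w_3\times N=-\ci N$, it follows that
\[
N_a=\ci\,\epsilon_{abc}A_{bc},\qquad
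w_3=\frac{Q\bar N}{|N|^2}-\frac{\bar N\cdot Q\bar N}{2|N|^4}\,N .
\]
Now (\ref{partner}), with $P=w_3w_3\tp$, gives the canonical frame
with no radical.

\medskip\noindent{\it Type D.} Suppose that a complete formula gives
a transverse tetrad. Apply it to the Schwarzschild matrices
$Q=1-3xx\tp$, where $x$ runs over the real unit sphere $S^2$. This
produces a tower (\ref{tower}) with base $S^2$. On its top space the
unit eigenvector $w_3$ is either orthogonal to $x$ or equal to
$\pm x$, and the alternative is locally constant. Take $\xi=\re w_3$
in the first case and $\xi=\re w_1$ in the second. Then $\xi$ is
continuous, real, non-zero and orthogonal to $x$. In other words, it
is a nowhere zero section of the pull-back of $L=TS^2$, which we
regard as a complex line bundle.

Let $\zeta=e^{2\pi\ci/d_r}$. The tensor product
$\bigotimes_{n=1}^{d_r}\xi(y,\zeta^nz)$ does not depend on the root
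$z$ of $f_r(y)$. It is continuous in $y$, because the unordered roots
are. So it is a nowhere zero section of the pull-back of
$L^{\otimes d_r}$ to the preceding space of the tower. After $r$ such
steps we get a nowhere zero section of $L^{\otimes d}$ over $S^2$,
with $d=d_1\cdots d_r$. This is impossible, since that bundle has
Euler number $2d\neq0$. As canonical tetrads of type D are
transverse, we can state:

\begin{theorem}\label{special}
In each of the types II and N, the minimal number of radicals of a
complete formula is one for a transverse tetrad and two for the
canonical frame. In type III the canonical frame needs no radical. In
type D no complete formula gives a transverse tetrad or a canonical
frame, whatever the number of radicals.
\end{theorem}

The obstruction in type D concerns $m$, and not the real null
vectors. Consider the pairs $(\Psi,\alpha)$ in which $\alpha$ is a
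simple eigenvalue. They comprise the types I, II and D, and they are
the natural data for the quasi-Kinnersley frame \cite{bee2,ner1}. The
projector (\ref{P}) is defined on all of them and equals $ww\tp$,
with $w$ a unit eigenvector, so lemma \ref{rank} applies. Let $W$ be
the bivector of $w$ and $B=\re W$. In a frame with $w_3=w$ we have
$B=e_0\wedge e_3$ by (\ref{W}). If $\mu e_0+\mu'e_3$ is the
projection of $t_0$ on this plane, then $\mu>|\mu'|$ and
\begin{equation}\label{qk}
(B^2\pm B)(t_0)=(\mu\pm\mu')(e_0\pm e_3).
\end{equation}
This is the usual covariant expression for the principal directions
of a bivector (see \cite{fms}). Conversely, at a diagonal $Q_0$ a
half-turn loop about an axis orthogonal to $w$ reverses $w$, and
lemma \ref{chain} applies. Hence:

\begin{proposition}\label{simple}
Given a simple eigenvalue, the two real null directions of its
transverse tetrads are obtained from lemma \ref{rank} and (\ref{qk}).
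This formula is complete on the types I, II and D taken together. It
has two radicals, and this number is minimal.
\end{proposition}

Finally, we ask whether a formula for a whole transverse tetrad can
hold on a set larger than ${\cal B}_{\rm I}$. Suppose that it is
complete on ${\cal B}_{\rm I}\cup\{\Psi^*\}$, with $\Psi^*$ not of
type I. Paths lift to the tower, and the monodromy is transitive on
the unit eigenvectors. So, at each type I datum, every unit
eigenvector is delivered for some choice of the radicals. If type I
data tend to $\Psi^*$, any chosen values of the radicals have a
convergent subsequence, as one sees step by step in (\ref{tower}).
Thus any corresponding sequence of unit eigenvectors has a
subsequence converging to one of the finitely many vectors delivered
at $\Psi^*$.

Since ${\cal B}_{\rm I}$ is dense, it follows that the matrix $Q^*$
of $\Psi^*$ has an orthonormal eigenbasis. Two of its eigenvalues
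coincide, and rotating their eigenvectors we get infinitely many such
bases. Each of them is a common eigenbasis of a sequence of type I
matrices tending to $Q^*$, obtained by perturbing the eigenvalues.
This contradicts the finiteness just found, and so:

\begin{proposition}\label{maximal}
No complete formula for a transverse tetrad is valid on a set of data
that strictly contains those of type I.
\end{proposition}

\section{\large SUMMARY AND DISCUSSION}

We have obtained formulas without exceptional data for the transverse
scalars (theorem \ref{scalars}), for the canonical and transverse
frames (theorem \ref{main} and corollary \ref{four}) and for the
Debever directions (corollary \ref{long}) of a type I Weyl tensor.
Their numbers of radicals cannot be lowered (theorem \ref{optimal}),
and the domain of those for the transverse frames cannot be enlarged
(proposition \ref{maximal}). Theorem \ref{special} gives the answer
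for the other Petrov types.

For generic data, the method of \cite{fsI,fs,wcn} yields the
eigenbasis with four radicals: two for the cubic and two for the
normalizations. Its exceptional data can be handled by testing other
signs and other auxiliary vectors. Corollary \ref{noseed} shows that
they cannot be eliminated by a better continuous choice. Our results
show that eliminating them costs nothing for the scalars and exactly
one radical for the canonical frame. This radical is of kind (b) in
section 5. It does not reduce the monodromy group, and for this
reason the usual Galois count does not detect it. The separate
treatment of transverse initial frames in \cite{fs} also becomes
unnecessary.

Two limitations should be kept in mind when the formulas are applied
to a field. First, if a fixed convention for the radicals is used at
all points, the output is correct everywhere, but it may jump from
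one correct frame to another across a branch cut. In general this is
unavoidable, since a continuous selection would be a complete formula
with no radical. Second, the estimate (\ref{bound}) excludes
cancellations in the auxiliary vectors, but the projectors (\ref{P})
still contain the differences of the eigenvalues in their
denominators. Near type D, proposition \ref{simple} is the
appropriate tool for the quasi-Kinnersley directions.

We do not know whether the seven radicals of proposition \ref{holo}
are necessary when complex conjugation is forbidden. By theorem
\ref{optimal}, at least five are.

\begin{thebibliography}{99}

\bibitem{sze} Szekeres, P. (1965). {\it J. Math. Phys.} {\bf 6}, 1387.

\bibitem{kra} Stephani, H., Kramer, D., MacCallum, M., Hoenselaers,
C., and Herlt, E. (2003). {\it Exact Solutions of Einstein's Field
Equations} (Cambridge University Press, Cambridge), chapters 3, 4
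and 9.

\bibitem{pol} Pollney, D., Skea, J. E. F., and d'Inverno, R. A.
(2000). {\it Class. Quantum Grav.} {\bf 17}, 643.

\bibitem{bee} Beetle, C., and Burko, L. M. (2002). {\it Phys. Rev.
Lett.} {\bf 89}, 271101.

\bibitem{bee2} Beetle, C., Bruni, M., Burko, L. M., and Nerozzi, A.
(2005). {\it Phys. Rev. D} {\bf 72}, 024013; gr-qc/0407012.

\bibitem{ner1} Nerozzi, A., Beetle, C., Bruni, M., Burko, L. M., and
Pollney, D. (2005). {\it Phys. Rev. D} {\bf 72}, 024014;
gr-qc/0407013.

\bibitem{zhang} Zhang, F., Brink, J., Szil\'agyi, B., and Lovelace,
G. (2012). {\it Phys. Rev. D} {\bf 86}, 084020.

\bibitem{ner2} Nerozzi, A. (2017). {\it Phys. Rev. D} {\bf 95},
064012; arXiv:1609.04037.

\bibitem{re} Re, V., Bruni, M., Matravers, D. R., and White, F. T.
(2003). {\it Gen. Rel. Grav.} {\bf 35}, 1351; gr-qc/0212027.

\bibitem{fs} Ferrando, J. J., and S\'aez, J. A. (2004). {\it On the
Weyl transverse frames in type I spacetimes}, gr-qc/0409064.

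\bibitem{fsI} Ferrando, J. J., and S\'aez, J. A. (1997). {\it Class.
Quantum Grav.} {\bf 14}, 129.

\bibitem{fms} Ferrando, J. J., Morales, J. A., and S\'aez, J. A.
(2001). {\it Class. Quantum Grav.} {\bf 18}, 4939.

\bibitem{wcn} Wylleman, L., Costa, L. F. O., and Nat\'ario, J.
(2021). {\it Class. Quantum Grav.} {\bf 38}, 165009;
arXiv:2007.15384.

\bibitem{sf} S\'aez, J. A., and Ferrando, J. J. (2021). {\it
Obtaining the multiple Debever null directions}, arXiv:2103.06158.

\bibitem{kho} Khovanskii, A. (2019). {\it On representability of
algebraic functions by radicals}, arXiv:1903.08632.

\bibitem{ram} Ramond, P. (2020). {\it Abel--Ruffini's theorem:
complex but not complicated!}, arXiv:2011.05162.

\bibitem{zl} Zyuzin, Yu. V., and Lin, V. Ya. (1973). {\it Math.
USSR-Sb.} {\bf 20}, 419.

\bibitem{zwh} Zhao, T., Wang, D., and Hong, H. (2011). {\it J.
Symbolic Comput.} {\bf 46}, 904.

\end{thebibliography}
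\end{document}
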